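\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Bp}{\mathbb{B}^+_\dR}
\newcommand{\Bd}{\mathbb{B}_\dR}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\AffPerfd}{\mathrm{AffPerfd}}
\newcommand{\diag}{\mathrm{diag}}

\numberwithin{equation}{subsubsection}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\title{Transitivity on $\mathbb{B}^+_\dR$-Schubert cells by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howe, extending work of Fargues and Scholze, proved that the Schubert cells in the $\Bp$-affine Grassmannian of a connected linear algebraic group $G$ over a $p$-adic field are \'etale homogeneous spaces for $G(\Bp)$. We give a short proof by Gaussian elimination that treats all $G$ at once.
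\end{abstract}

\maketitle

\section{Introduction}

The Schubert cells in the classical affine Grassmannian of a group $G$ are defined as orbits of the positive loop group. Their analogs in $p$-adic geometry are defined by a condition at geometric points, and it is a theorem that they are orbits.

Let $L$ be a $p$-adic field, meaning a complete discretely valued extension of $\mathbb{Q}_p$ whose residue field is perfect, and let $G/L$ be a connected linear algebraic group. The $\Bp$-affine Grassmannian $\Gr_G$ is the \'etale sheaf quotient $G(\Bd)/G(\Bp)$ on the category $\AffPerfd_L$ of affinoid perfectoid spaces over $L$. A conjugacy class $[\mu]$ of geometric cocharacters, with field of definition $L([\mu])$, determines a Schubert cell $\Gr_{[\mu]}$. A section of $\Gr_G$ belongs to this cell if at every geometric point it lies in the $G(\Bp)$-orbit of $\xi^\mu=\mu(\xi)$, where $\xi$ generates the kernel of Fontaine's map $\theta$ (see \S\ref{ss.cells}). The purpose of this note is to give an elementary proof of the main result of \cite{Howe}.

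\begin{theorem}[Howe]\label{thm.main}
Let $L$ be a $p$-adic field, $G/L$ a connected linear algebraic group, and $[\mu]$ a conjugacy class of cocharacters of $G_{\overline{L}}$. For every $\Spa(R,R^+)\in\AffPerfd_{L([\mu])}$ and all $s_1,s_2\in\Gr_{[\mu]}(\Spa(R,R^+))$, there exist an \'etale cover $\Spa(S,S^+)\to\Spa(R,R^+)$ and $h\in G(\Bp(S))$ with
\[ h\cdot s_1|_{\Spa(S,S^+)}=s_2|_{\Spa(S,S^+)}. \]
\end{theorem}

For reductive groups and the $v$-topology, this is due to Fargues and Scholze \cite[Proposition VI.2.4]{FS}. The proof in \cite{Howe} builds on theirs and has four stages. It treats $\GL_n$ using the filtration attached to a lattice. It passes to reductive groups using closed immersions of Schubert cells, the structure of the stabilizer of $\xi^\mu$, and a criterion for a map of $v$-sheaves to be an isomorphism. It refines $v$-covers to \'etale covers using results on $v$-torsors. Finally, it reaches general $G$ through a Levi decomposition and results of Howe and Klevdal \cite{HK1,HK2}.

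We replace all four stages by one matrix computation. Embed $G$ in $\GL_n$ so that $\mu$ is diagonal, and represent a section of the cell by $g\in G(\Bd(R))$. The condition at geometric points bounds the poles of all minors of $g$. After multiplying $g$ on both sides by suitable elements of $G(L)$, the leading principal minors attain these bounds near any given point. Gaussian elimination then runs without denominators and gives $g=u\,\xi^\mu v$ with $u,v\in\GL_n(\Bp)$, and the factors can be taken in $G$. Beyond the first properties of perfectoid rings and of $\Bp$, we use only two textbook facts: Chevalley's theorem on stabilizers of lines, and the Zariski density of $G(L)$.

The separate ingredients have precedents. Chen, Kisin, and Viehmann \cite[\S2.1]{CKV} prove an \'etale local Cartan decomposition for reductive groups over lifts of reduced Noetherian rings of characteristic $p$. They use reducedness to bound the exterior powers of $g$, as we do, and then conclude with a smooth stabilizer group scheme and a flatness criterion. Lemma~\ref{lem.integral} is standard (compare \cite{HK2}), and Lemma~\ref{lem.gauss} is the classical LDU factorization with attention to denominators. Lemma~\ref{lem.subgroup} is a form of the known compatibility of the open cell of a cocharacter with closed subgroups (see \cite[Proposition 2.1.8]{CGP} and its proof). Translating into an open cell by a rational point is also a familiar device (see, e.g., \cite[Lemma 2.2.2]{Ding}). What we add is the observation that these combine to prove Theorem~\ref{thm.main}. We include proofs of all three lemmas.

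\begin{remark}
Suppose $\mu$ is defined over $L$. Then our proof needs an \'etale cover only to lift $s_1$ and $s_2$ to $G(\Bd)$. Such lifts exist locally in the analytic topology, by \cite[Theorem 3.1]{CY} and its extension to non-reductive groups in \cite[Proposition 2.2.2]{Howe}. So in this case the action is transitive in the analytic topology, which \cite{FS,Howe} show for $\GL_n$. This remark is not used below.
\end{remark}

\subsection{An application}
Motivated by the inscribed Schubert cells of \cite{HoweInscription}, the first part of \cite[Question 1.1.2]{Howe} asks whether membership in the orbit of $\xi^\mu$ can still be tested at geometric points when $\Bp(R)$ is replaced by a finite locally free $\Bp(R)$-algebra. Our argument adapts to show that it can (Proposition~\ref{prop.finite}).

\subsection{Outline}
Section~\ref{s.prelim} fixes notation and proves the three lemmas. In Section~\ref{s.proof} we prove Theorem~\ref{thm.main}, and then give the application.

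\section{Preliminaries}\label{s.prelim}

\subsection{Perfectoids and period rings}
We use the following standard facts (see \cite[Lectures 5--7 and 15]{SW}). Rational opens, finite \'etale covers, and finite disjoint unions of affinoid perfectoid spaces are affinoid perfectoid. A geometric point of $\Spa(R,R^+)\in\AffPerfd_L$ is a map $x\colon\Spa(C,C^+)\to\Spa(R,R^+)$ with $C$ an algebraically closed perfectoid field and $C^+$ an open bounded valuation subring. We write a subscript $x$ for pullback along $x$. The images of the geometric points cover $\Spa(R,R^+)$. Since $R$ is uniform, an element of $R$ that vanishes at every geometric point is zero \cite[Theorem 5.2.1]{SW}.

The $L$-algebra $\Bp(R)$ and the surjection of $L$-algebras $\theta\colon\Bp(R)\to R$ are functorial in $R$. The kernel of $\theta$ is generated by a non-zero-divisor $\xi$, which remains such a generator after any base change in $\AffPerfd_L$, and $\Bd(R)=\Bp(R)[1/\xi]$. The ring $\Bp(R)$ is $\xi$-adically complete, so an element is a unit as soon as its image under $\theta$ is a unit.

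\begin{lemma}\label{lem.integral}
If $f\in\Bd(R)$ satisfies $f_x\in\Bp(C)$ at every geometric point $x$, then $f\in\Bp(R)$.
\end{lemma}
\begin{proof}
Take the least $m\geq0$ with $\xi^mf\in\Bp(R)$. If $m>0$, then $\theta(\xi^mf)$ vanishes at every geometric point and hence is zero. This gives $\xi^{m-1}f\in\Bp(R)$, a contradiction.
\end{proof}

\subsection{Schubert cells}\label{ss.cells}
The sheaf $\Gr_G$ is the \'etale sheafification of
\[ \Spa(R,R^+)\mapsto G(\Bd(R))/G(\Bp(R)). \]
\'Etale covers of a geometric point split, so sheafification does not change the value there. For $\Spa(R,R^+)$ over $L([\mu])$, a section of $\Gr_G$ lies in $\Gr_{[\mu]}$ if its pullback to each geometric point lies in
\[ G(\Bp(C))\,\xi^\mu\,G(\Bp(C))/G(\Bp(C)). \]
This set does not depend on the choice of $\xi$, of $\mu\in[\mu]$, or of the $L([\mu])$-embedding $\overline{L}\to C$.

\subsection{Two lemmas on matrices}\label{ss.matrices}
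Let $A$ be a commutative ring, $\xi\in A$ a non-zero-divisor, and $B=A[1/\xi]$. Fix integers $k_1\leq\dots\leq k_n$, and put
\[ \mu(t)=\diag(t^{k_1},\dots,t^{k_n}),\qquad d_r=k_1+\dots+k_r. \]
We write $\Delta_r(g)$ for the upper left $r\times r$ minor of a matrix $g$.

\begin{lemma}\label{lem.gauss}
Let $g\in\GL_n(B)$. Suppose that, for $1\leq r\leq n$, every $r\times r$ minor of $g$ lies in $\xi^{d_r}A$, and $\Delta_r(g)\in\xi^{d_r}A^\times$. Then $g=u\,\xi^\mu v$ with $u\in\GL_n(A)$ lower triangular and $v\in\GL_n(A)$ upper triangular.
\end{lemma}
\begin{proof}
We induct on $n$, the case $n=1$ being clear. By the hypothesis for $r=1$, the entry $g_{11}$ is $\xi^{k_1}$ times a unit of $A$, and every entry of $g$ is an $A$-multiple of it. Rescale the first column by a unit, then clear the first column and row by subtracting $A$-multiples of the first row and column from the others. This gives
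\[ g=u_1\begin{pmatrix}\xi^{k_1}&0\\0&g'\end{pmatrix}v_1 \]
with $u_1,v_1\in\GL_n(A)$ lower and upper triangular, respectively. These operations replace minors by $A$-linear combinations of minors of the same size, and change each $\Delta_r$ only by a unit. So the middle matrix still satisfies the hypotheses. Its minors involving the first row and column are $\xi^{k_1}$ times the minors of $g'$. Hence $g'$ satisfies the hypotheses for $k_2,\dots,k_n$, and we apply the inductive hypothesis to $g'$.
\end{proof}

For the second lemma we recall Chevalley's theorem \cite[Theorem 4.27]{Milne}: a closed subgroup $G\subseteq\GL_n$ over a field $L$ is the scheme-theoretic stabilizer of a line in some finite-dimensional representation of $\GL_n$.

\begin{lemma}\label{lem.subgroup}
Suppose that $A$ is an $L$-algebra and that $G\subseteq\GL_n$ is a closed $L$-subgroup through which $\mu$ factors. If $g\in G(B)$ has a factorization $g=u\,\xi^\mu v$ as in Lemma~\ref{lem.gauss}, then $g\in G(A)\,\xi^\mu\,G(A)$.
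\end{lemma}
\begin{proof}
For $y\in\GL_n(B)$, write $y(t)=\mu(t)y\mu(t)^{-1}$, the matrix with entries $t^{k_i-k_j}y_{ij}$. Since $u$ is lower triangular, $u(t)\in\GL_n(A[t])$. Its value $z$ at $t=0$ commutes with $\mu$, so we may replace $(u,v)$ by $(uz^{-1},zv)$. Putting $q=\xi^\mu v$, we then have
\[ g=uq,\qquad u(t)\in\GL_n(A[t]),\qquad u(0)=1,\qquad q(t)\in\GL_n(B[t^{-1}]). \]

Choose a representation $W$ of $\GL_n$ and a line $Lw\subseteq W$ with stabilizer $G$. Then $gw=cw$ for some $c\in B^\times$. As $\mu(t)$ also scales $w$, we get $g(t)w=cw$, that is,
\[ u(t)^{-1}w=c^{-1}q(t)w\quad\text{in } W\otimes_LB[t,t^{-1}]. \]
The left side is a polynomial in $t$ and the right side is a polynomial in $t^{-1}$, so both are constant. Comparing $t=1$ with $t=0$ gives $u^{-1}w=w$. Thus $u\in G(B)$, and so $v=\xi^{-\mu}u^{-1}g\in G(B)$. Finally, $G(B)\cap\GL_n(A)=G(A)$, because $G$ is closed in $\GL_n$ and $A\subseteq B$.
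\end{proof}

\section{Proof of the main result}\label{s.proof}

We first factor a single element of $G(\Bd)$, and then deduce Theorem~\ref{thm.main}. We will use that the rational points of a connected linear algebraic group $H$ over an infinite perfect field $L$ are Zariski dense \cite[Corollary 18.3]{Borel}. It follows that, for any field extension $C/L$, a nonzero regular function on $H_C$ is nonzero at some point of $H(L)$: expand the function in an $L$-basis of $C$.

\subsection{The Cartan decomposition in families}

\begin{proposition}\label{prop.cartan}
Let $G/L$ be a connected linear algebraic group with a cocharacter $\mu$ defined over $L$. Let $\Spa(R,R^+)\in\AffPerfd_L$ and $g\in G(\Bd(R))$, and suppose that
\[ g_x\in G(\Bp(C))\,\xi^\mu\,G(\Bp(C)) \]
at every geometric point $x$. Then $\Spa(R,R^+)$ is covered by finitely many rational opens $\Spa(S,S^+)$ on which $g\in G(\Bp(S))\,\xi^\mu\,G(\Bp(S))$.
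\end{proposition}
\begin{proof}
Choose a closed embedding $G\subseteq\GL_n$ in which $\mu$ has the diagonal form of \S\ref{ss.matrices}. For a matrix $y$, let $\wedge^ry$ be the matrix of its $r\times r$ minors in lexicographic order. It is multiplicative in $y$, and its $(1,1)$ entry is $\Delta_r(y)$. Put
\[ N_r=\xi^{-d_r}\wedge^r g\qquad(1\leq r\leq n). \]

\emph{Bounding the minors.} At a geometric point $x$, write $g_x=h\,\xi^\mu h'$ with $h,h'\in G(\Bp(C))$. Then
\begin{equation}\label{eq.point}
(N_r)_x=(\wedge^rh)\,E_r\,(\wedge^rh'),\qquad\text{where } E_r=\xi^{-d_r}\wedge^r\xi^\mu.
\end{equation}
Since $d_r$ is the smallest sum of $r$ of the $k_i$, the diagonal entries of the diagonal matrix $E_r$ are non-negative powers of $\xi$, and the first one is $1$. In particular $(N_r)_x$ has entries in $\Bp(C)$. By Lemma~\ref{lem.integral}, $N_r$ has entries in $\Bp(R)$.

\emph{Choosing pivots.} We may therefore define a regular function $\delta$ on $(G\times G)_R$ by
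\[ \delta(a,b)=\prod_{r=1}^n\bigl((\wedge^ra)\,\theta(N_r)\,(\wedge^rb)\bigr)_{11}. \]
Fix a geometric point $x$. By \eqref{eq.point}, $\delta_x$ takes the value $1$ at the point $(\theta(h)^{-1},\theta(h')^{-1})$ of $(G\times G)(C)$. By density, there are $a,b\in G(L)$ such that $f=\delta(a,b)\in R$ satisfies $f_x\neq0$. For $m$ large, $x$ factors through the rational open
\[ \Spa(S,S^+)=\{\,|p^m|\leq|f|\,\}, \]
and $f$ is a unit in $S$.

\emph{Eliminating.} The matrix $\xi^{-d_r}\wedge^r(agb)=(\wedge^ra)N_r(\wedge^rb)$ has entries in $\Bp(R)$, and
\[ f=\prod_{r=1}^n\theta\bigl(\xi^{-d_r}\Delta_r(agb)\bigr). \]
So each $\xi^{-d_r}\Delta_r(agb)$ is a unit in $A=\Bp(S)$. Lemmas~\ref{lem.gauss} and~\ref{lem.subgroup} now show that $agb$ lies in $G(A)\,\xi^\mu\,G(A)$, and hence so does $g$. As $x$ varies these rational opens cover $\Spa(R,R^+)$, and finitely many suffice by quasi-compactness.
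\end{proof}

\subsection{Transitivity}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Choose $\mu\in[\mu]$ and a finite extension $L'/L([\mu])$ over which $\mu$ is defined. Base change to $L'$ is a finite \'etale cover, so we may assume $L=L'$. After a further \'etale cover, each $s_i$ is represented by some $g_i\in G(\Bd(R))$. By the definition of $\Gr_{[\mu]}$, Proposition~\ref{prop.cartan} applies to $g_1$ and to $g_2$. Let $\Spa(S,S^+)$ be the disjoint union of the members of a finite rational cover refining the two resulting covers. Then $g_i=h_i\,\xi^\mu h_i'$ with $h_i,h_i'\in G(\Bp(S))$, and $h=h_2h_1^{-1}$ carries $s_1$ to $s_2$ over $\Spa(S,S^+)$.
\end{proof}

\subsection{Finite locally free algebras}
Let $D$ be a finite locally free $\Bp(R)$-algebra. For $\Spa(S,S^+)$ over $\Spa(R,R^+)$, put $D_S=D\otimes_{\Bp(R)}\Bp(S)$.

\begin{proposition}\label{prop.finite}
Let $G$ and $\mu$ be as in Proposition~\ref{prop.cartan}, and let $g\in G(D[1/\xi])$. If $g_x\in G(D_C)\,\xi^\mu\,G(D_C)$ at every geometric point $x$, then $\Spa(R,R^+)$ is covered by finitely many rational opens $\Spa(S,S^+)$ on which $g\in G(D_S)\,\xi^\mu\,G(D_S)$.
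\end{proposition}
\begin{proof}
As a module, $D$ is a direct summand of a finite free $\Bp(R)$-module. Hence each $D_S$ is $\xi$-torsion free and $\xi$-adically complete, and Lemma~\ref{lem.integral} holds for $D$. As in the proof of Proposition~\ref{prop.cartan}, $N_r$ has entries in $D$, and reduction modulo $\xi$ gives a regular function $\delta$ on $G\times G$ over $\overline{D}=D/\xi D$.

Fix a geometric point $x$. The finite $C$-algebra $\overline{D}\otimes_RC$ has finitely many maximal ideals, all with residue field $C$. By \eqref{eq.point}, $\delta$ reduces modulo each of them to a nonzero function on $(G\times G)_C$. This scheme is integral, so the product of these functions is nonzero. By density there are $a,b\in G(L)$ for which $\delta(a,b)$ is a unit in $\overline{D}\otimes_RC$.

Let $f\in R$ be the norm of $\delta(a,b)\in\overline{D}$. Then $f_x\neq0$, and on the rational open $\Spa(S,S^+)=\{|p^m|\leq|f|\}$ the element $\delta(a,b)$ is a unit in $D_S/\xi D_S$. We conclude as before, applying Lemmas~\ref{lem.gauss} and~\ref{lem.subgroup} with $A=D_S$.
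\end{proof}

Every section of the \'etale sheafification of $\Spa(S,S^+)\mapsto G(D_S[1/\xi])/G(D_S)$ lifts to $G(D_S[1/\xi])$ on an \'etale cover. So Proposition~\ref{prop.finite} shows that such a section lies \'etale locally in the orbit of $\xi^\mu$ if and only if it lies in that orbit at every geometric point. This answers the first part of \cite[Question 1.1.2]{Howe}. We do not address the second part, which concerns arbitrary orbits.

\end{document}
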